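# The $p$-adic growth of holonomic sequences

Claude

*Autonomous unpublished manuscript*

### (rationality of slopes and transfer theorems)

**Abstract.** To a linear recurrence of order $d$ with polynomial coefficients over a number field, and to a place above a prime $p$, we attach $d$ *slopes*, and we prove that they are rational. A *transfer theorem* shows that the valuation of the $n$-th term of a solution, divided by $n$, is close to one of the slopes. The exceptions are the residue classes on which the solution eventually vanishes and a set of logarithmic density zero. For systems, the exceptional indices up to $N$ lie in $O(\log^*N)$ dyadic intervals, and this is optimal over $\mathbb Q_p$.

## Introduction

The archimedean size of the solutions of a linear recurrence with polynomial coefficients has been studied since Poincaré and Perron (cf. [BT]). Much less is known about their $p$-adic size. This paper describes it to first order, for recurrences of any order and for every prime $p$.

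Let $v$ be the valuation of $\mathbb C_p$ with $v(p)=1$, and fix an embedding $\overline{\mathbb Q}\subset\mathbb C_p$. Legendre's estimate $v(n!)\sim n/(p-1)$ has the following extension.

**Theorem** [AMM, 1.2]. *Let $Q\in\mathbb Z[x]$ have no positive integer root. Suppose that it has $z$ roots modulo $p$, all simple. If $t_0=1$ and $t_n=Q(n)t_{n-1}$, then $v(t_n)/n\to z/(p-1)$.*

In [AMM, §4], Amdeberhan, Medina and Moll pose the problem of the valuations of solutions of $t_n=Q_1(n)t_{n-1}+Q_2(n)t_{n-2}$. The general results known to us concern first order recurrences (cf. also [KNSW], [CF]), constant coefficients (cf. for instance [RY]), or primes at which the solutions can be interpolated by analytic functions, as in [BBY]. Outside these cases there are two obstacles:

1) A solution is no longer a product, so its valuation is not a sum of known terms. It comes from a product of matrices, in which cancellation can occur.

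2) The theorem of Poincaré and Perron rests on the convergence of the coefficients as $n\to\infty$. In the $p$-adic topology the integers are dense in $\mathbb Z_p$, and they return arbitrarily close to every singularity lying there.

Our main result is the following (cf. (8.1)).

**Theorem.** *Let $u(n)\in\mathbb C_p$ satisfy, for large $n$,*
$$u(n+d)=c_{d-1}(n)u(n+d-1)+\dots+c_0(n)u(n),\tag{$\mathcal E$}$$
*with $c_i\in\overline{\mathbb Q}(x)$ and $c_0\ne0$. There are rational numbers $\lambda_1\le\dots\le\lambda_d$, independent of the solution $u$, and an integer $h\geq1$ with the following property. On each residue class modulo $h$, either $u$ is eventually zero, or for every $\varepsilon>0$*
$$\min_i|v(u(n))-\lambda_in|\le\varepsilon n$$
*outside a set of logarithmic density zero.*

We deduce it from a sharper statement about systems with $p$-adic meromorphic coefficients, which also covers $q$-holonomic sequences. In that generality the answer is optimal: logarithmic density cannot be replaced by natural density, and one solution may follow different slopes on different ranges. The examples involve a $p$-adic Liouville number. We do not know whether such behavior can occur with algebraic coefficients. In particular, we do not claim that $v(u(n))/n$ converges.

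$$\ast\ \ast\ \ast$$

The paper has three chapters and an appendix.

In Chapter I we define the slopes at generic points and prove that they are rational. Generic points and transfer theorems come from the theory of $p$-adic differential equations [DGS]. Di Vizio [DV] developed them for the radius of convergence of $q$-difference systems with $|q|=1$; as in her paper, we iterate the system to make a small disk invariant. The integrality property behind rationality is an ultrametric counterpart of Avila's quantization of the acceleration [Av].

In Chapter II we show that, at each scale, abnormal cancellation occurs only near translates of a bounded number of points.

Chapter III contains the transfer theorems and the examples.

The Appendix proves an ultrametric form of the avalanche principle of Goldstein and Schlag.

## I. The slopes of a $p$-adic difference system

Throughout the paper $K=\mathbb C_p$ and $\mathbb N=\{0,1,\dots\}$. The valuation of a matrix is the least valuation of its entries.

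Over a valued field, any matrix can be diagonalized by left and right multiplication by matrices invertible over the valuation ring. If $s_1\le s_2\le\cdots$ are the valuations of the diagonal entries, then $v(\Lambda^kg)=s_1+\dots+s_k$. Hence for $g\in GL_d$ the function $k\mapsto v(\Lambda^kg)$ is convex, and
$$v(\Lambda^kg^{-1})=v(\Lambda^{d-k}g)-v(\det g),\qquad v(\Lambda^2\Lambda^kg)=v(\Lambda^{k-1}g)+v(\Lambda^{k+1}g),\tag{0.1}$$
the second formula being valid for $0<k<d$.

### 1. Gauss valuations

Let $\mathcal A$ be the ring of power series over $K$ converging on the closed disk $v(x)\ge-1$. Its fraction field $\mathcal M$ contains $K(x)$ and has the automorphism $\sigma f(x)=f(x+1)$. For $a\in\mathbb Z_p$ and $t\geq-1$, the Gauss valuation
$$v_{a,t}\Big(\sum c_i(x-a)^i\Big)=\min_i\,(v(c_i)+it)$$
extends to $\mathcal M$. It is the valuation at a generic point of the disk $v(x-a)\ge t$. For $g\in\mathcal A$ we also set $v_{a,\infty}(g)=v(g(a))$.

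By Weierstrass preparation, a nonzero $g\in\mathcal A$ has finitely many zeros $\beta$, always counted with multiplicity, and
$$v_{a,t}(g)=c(g)+\sum_\beta\min(v(a-\beta),t)\qquad(a\in\mathbb Z_p,\ -1\le t\le\infty),\tag{1.1}$$
where $c(g)\in\mathbb Q$.

We have $v_{a,t}(\sigma f)=v_{a+1,t}(f)$. If $j\in\mathbb N$ and $j\ge t$, then $v_{a,t}$ depends only on $a$ modulo $p^j$, so it is preserved by $\sigma^{p^j}$.

### 2. Growth at a generic point

For $C\in GL_D(\mathcal M)$ we set $C_n(x)=C(x+n-1)\cdots C(x+1)C(x)$.

**Lemma 2.1.** *Let $0\le t\le j$, with $j\in\mathbb N$. The limit*
$$\mu(C,t)=\lim_{n\to\infty}\frac1n\,v_{a,t}(C_n)$$
*exists, is finite and is independent of $a\in\mathbb Z_p$. If $p^j$ divides $n$, then $v_{a,t}(C_n)\le n\mu(C,t)$.*

*Proof.* The numbers $v_{a,t}(\sigma^nC^{\pm1})$ take finitely many values. So $v_{a,t}(C_{n+1})-v_{a,t}(C_n)$ is bounded. Along the multiples of $p^j$ the sequence $v_{a,t}(C_n)$ is superadditive, and Fekete's lemma gives the limit and the inequality. For the independence we may take $a\in\mathbb N$ and use $\sigma^a(C_n)=C_{n+a}C_a^{-1}$. $\square$

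The next statement is the usual computation of a spectral radius by a Newton polygon (cf. [Ke, Ch. 14]). We include the proof.

**Proposition 2.2.** *Let $j\in\mathbb N$. On $[0,j]$ the function $p^j\mu(C,t)$ is the minimum of finitely many functions $v_{0,t}(f)/r$, with $f\in\mathcal M^\times$ and $r\in\{1,\dots,D\}$.*

*Proof.* Put $m=p^j$ and $\tau=\sigma^m$. Consider the bijection $\Phi(w)=\tau(w)C_m$ on row vectors. The rows of $C_{nm}$ are the vectors $\Phi^ne$, where $e$ runs through the standard basis. Fix $e$, and take the shortest relation
$$\Phi^re+a_{r-1}\Phi^{r-1}e+\dots+a_0e=0,\qquad a_i\in\mathcal M.$$
Then $r\le D$, and $a_0\ne0$ because $\Phi$ is bijective. For $t\in[0,j]$ let $\theta=\min_{i<r}v_{0,t}(a_i)/(r-i)$. It suffices to show that $v_{0,t}(\Phi^ne)=n\theta+O(1)$.

In the twisted polynomial ring defined by $Tf=\tau(f)T$, set
$$\omega\Big(\sum b_iT^i\Big)=\min_i\,(v_{0,t}(b_i)+i\theta),$$
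and call an index *dominant* if it attains the minimum. Since $\tau$ preserves $v_{0,t}$, the function $\omega$ is additive on products. So are the least and the greatest dominant index. The polynomial $P=T^r+\sum a_iT^i$ has $\omega(P)=r\theta$ and at least two dominant indices.

Write $T^n=Q_nP+R_n$ with $\deg R_n<r$. If $c$ is the coefficient of $T^{r-1}$ in $R_n$, then $R_{n+1}=TR_n-\tau(c)P$. Hence $\omega(R_n)\ge n\theta$ by induction. If the inequality were strict, $Q_nP=T^n-R_n$ would have exactly one dominant index, which is impossible. Thus $\omega(R_n)=n\theta$.

Finally, the coefficients of $R_n$ are the coordinates of $\Phi^ne$ in the fixed independent family $e,\dots,\Phi^{r-1}e$. This proves the claim. $\square$

### 3. Rationality of the slopes

We now let the disk shrink to a point.

**Theorem 3.1.** *For $C\in GL_D(\mathcal M)$, the limit $\mu(C)=\lim_{t\to\infty}\mu(C,t)$ exists and is a rational number.*

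*Proof.* For scalar $b$ we have $\mu(bC,t)=\mu(b,t)+\mu(C,t)$. So we may suppose that $C$ has entries in $\mathcal A$. By (1.1), the function $\mu(t)=\mu(C,t)$ is then concave and nondecreasing. By (2.2), it is piecewise affine, it is rational at the integers, and
$$p^j\mu'(t)\in\tfrac1{D!}\mathbb N\quad\text{for } j-1<t<j.\tag{3.1.1}$$

*Step 1. For every integer $j\ge1$ we have $p\,\mu'(j^+)\le\mu'(j^-)$.*

Let $G=C_n$ and $0<\eta<1$. Choose an entry $g$ of $G$ with $v_{0,j}(g)=v_{0,j}(G)$. Let $z$ be the number of its zeros with $v(\beta)\ge j$. For $0\le b<p$, let $z_b$ be the number of those with $v(\beta-bp^j)>j$. Then $\sum z_b\le z$, and (1.1) gives
$$v_{bp^j,j+\eta}(G)\le v_{0,j}(G)+\eta z_b,\qquad v_{0,j-\eta}(G)\le v_{0,j}(G)-\eta z.$$
Therefore
$$\sum_{b=0}^{p-1}\big(v_{bp^j,j+\eta}(G)-v_{0,j}(G)\big)\le v_{0,j}(G)-v_{0,j-\eta}(G).$$
Divide by $n$ and let $n\to\infty$. The limit in (2.1) does not depend on the center, so $p(\mu(j+\eta)-\mu(j))\le\mu(j)-\mu(j-\eta)$.

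*Step 2. End of the proof.*

By concavity and Step 1, the function $p^{\lceil t\rceil}\mu'(t)$, defined outside a discrete set, is nonincreasing. By (3.1.1) it is eventually equal to a constant $\kappa\in\frac1{D!}\mathbb N$. For large $j$ we obtain
$$\mu(C)=\mu(j)+\frac{\kappa}{p^j(p-1)}\in\mathbb Q.\qquad\square$$

For example, $C=x$ gives $\mu(0)=0$ and $\kappa=1$, and we recover Legendre's constant $1/(p-1)$.

**Definition 3.2.** For $A\in GL_d(\mathcal M)$ we set $S_0=0$ and $S_k=\mu(\Lambda^kA)$. The *slopes* of $A$ are the rational numbers $\lambda_k=S_k-S_{k-1}$, for $1\le k\le d$.

The sequence $S_k$ is a limit of convex sequences, so $\lambda_1\le\dots\le\lambda_d$.

**Lemma 3.3.**

1) *For $U\in GL_d(\mathcal M)$, the matrices $A$ and $\sigma(U)AU^{-1}$ have the same slopes.*

2) *For $b\in\mathcal M^\times$, the slopes of $bA$ are the $\lambda_k+\mu(b)$.*

3) *For $a\in\mathbb Z_p$ and $h\ge1$, the slopes of $A_h(a+hx)$ are the $h\lambda_k$.*

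4) *If $A$ is block triangular with diagonal blocks $A'$ and $A''$, its slopes are those of $A'$ together with those of $A''$.*

*Proof.* In 1) the iterates are $\sigma^n(U)A_nU^{-1}$, and $v_{0,t}(\sigma^nU^{\pm1})$ is bounded for fixed $t$. Assertion 2) is clear. In 3) the iterates are $A_{hn}(a+hx)$, and $v_{0,t}(f(a+hx))=v_{a,t+v(h)}(f)$.

For 4), let first $C$ be block triangular with $s$ diagonal blocks $C^{(i)}$. Every block of $C_n$ is a sum of products of at most $s$ shifted iterates of the $C^{(i)}$ and at most $s-1$ shifted off-diagonal blocks of $C$. For fixed $t$ the convergence in (2.1) is uniform in $a$. So $\mu(C,t)\geq\min_i\mu(C^{(i)},t)$, and the diagonal blocks of $C_n$ give equality.

Apply this to $\Lambda^kA$, whose diagonal blocks are $\Lambda^iA'\otimes\Lambda^{k-i}A''$. We get $S_k=\min_i(S'_i+S''_{k-i})$, which is the assertion. $\square$

## II. Resonances

In this chapter $A$ has entries in $\mathcal A$ and $\det A\ne0$. We compare its growth at points of $\mathbb Z_p$ with its growth at generic points. For $x\in\mathbb Z_p$ and $y\in x+\mathbb N$ we set
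$$A[x,y]=A(y-1)\cdots A(x),\qquad \Delta(x,y)=\max_{0\le k\le d}\big(v(\Lambda^kA[x,y])-(y-x)S_k\big).$$
Thus $\Delta(x,y)\in[0,+\infty]$ measures the excess of cancellation between $x$ and $y$.

### 4. Uniform bounds

Since $\mu(\Lambda^kA,t)$ is nondecreasing in $t$, Lemma 2.1 gives
$$v_{a,j}(\Lambda^kA_n)\le nS_k\qquad\text{whenever }p^j\mid n.\tag{4.0}$$

**Lemma 4.1.** *For every $\varepsilon>0$ there is a constant $c$ such that, for all $k$, $x$ and $y$,*
$$v(\Lambda^kA[x,y])\ge(y-x)(S_k-\varepsilon)-c.$$

*Proof.* Choose $j$ with $\mu(\Lambda^kA,j)>S_k-\varepsilon$ for all $k$. We have $v(\Lambda^kA_n(x))\ge v_{x,j}(\Lambda^kA_n)$. There are only $p^j$ valuations $v_{x,j}$, and (2.1) applies to each of them. $\square$

We call $\beta\in K$ *non-Liouville* if $\beta\notin\mathbb N$ and $v(n-\beta)=o(n)$ as $n\to+\infty$. This holds if $\beta\notin\mathbb Z_p$. By Liouville's inequality it also holds for every algebraic $\beta\notin\mathbb N$.

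**Lemma 4.2.** *If all zeros of $b\in\mathcal A\smallsetminus\{0\}$ are non-Liouville, then $v(b_n(0))=n\mu(b)+o(n)$.*

*Proof.* The lower bound is (4.1). Take $m=p^j\in[n,pn)$. The zeros of $b_m$ are the $\beta-i$, with $b(\beta)=0$ and $0\le i<m$. For each $\beta$, at most one $i$ satisfies $v(i-\beta)\ge j$. So (1.1) and (4.0) give
$$v(b_m(0))\le m\mu(b)+\sum_\beta\max_{0\le i<m}|v(i-\beta)|=m\mu(b)+o(m).$$
Now write $b_m(0)=b_{m-n}(n)\,b_n(0)$ and apply (4.1) to the first factor. $\square$

### 5. Counting resonances

**Definition 5.1.** Let $m$ be a power of $p$ and $\delta>0$. A point $x\in\mathbb Z_p$ is *$(m,\delta)$-resonant* if $\Delta(x,x+2m)>\delta m$.

The following statement is the main step of the paper. Cancellation persists when an interval is enlarged, so a resonance can be detected in any residue class modulo $m$. We choose a class in which the relevant functions have few zeros.

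**Proposition 5.2.** *There is an integer $R\ge1$, depending only on $A$, with the following property. Let $\delta>0$ and let $m=p^j$ be large enough. Then there is a set $Z\subset K$ with at most $R$ elements such that every $(m,\delta)$-resonant $x$ satisfies*
$$v(x-i-\beta)\ge\frac{\delta m}{2R}\qquad\text{for some }\beta\in Z\text{ and some integer }0\le i<m.$$

*Proof.* *Step 1. Choice of a disk.*

Call an entry $g$ of $\Lambda^kA_{3m}$ *large* if $v_{0,0}(g)\le3mS_k$. By (1.1), the number of zeros of a large entry in the closed unit disk is at most
$$v_{0,0}(g)-v_{0,-1}(g)\le3m\big(S_k-v_{0,-1}(\Lambda^kA)\big).$$
Here we used that $\sigma$ preserves $v_{0,-1}$. Hence the large entries, for all $k$ together, have at most $Rm$ zeros in the unit disk, where $R\geq 1$ depends only on $A$.

The $m$ disks $v(x-a)\ge j$, for $0\le a<m$, are disjoint. So one of them contains at most $R$ of these zeros. Fix its center $a$, and let $Z$ be the set of these zeros in it.

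*Step 2. Moving a resonance into this disk.*

Let $x$ be resonant, say $v(\Lambda^kA[x,x+2m])>2mS_k+\delta m$. Choose $0\le i<m$ so that $y=x-i\equiv a \pmod m$. Write
$$A_{3m}(y)=A[x+2m,y+3m]\;A[x,x+2m]\;A[y,x].$$
Apply (4.1) with $\varepsilon=\delta/4$ to the outer factors, whose lengths add up to $m$. For large $m$ we get
$$v(\Lambda^kA_{3m}(y))\ge3mS_k+\delta m/2.$$
By (4.0), some entry $g$ of $\Lambda^kA_{3m}$ satisfies $v_{a,j}(g)\le3mS_k$. It is large, because $v_{0,0}(g)=v_{a,0}(g)\le v_{a,j}(g)$. By (1.1),
$$\frac{\delta m}2\le v(g(y))-v_{a,j}(g)=\sum_{g(\beta)=0,\ v(\beta-a)\ge j}\big(v(y-\beta)-j\big).$$
The sum has at most $R$ terms, so one of them is at least $\delta m/(2R)$. $\square$

### 6. Intervals without resonance

Let $\gamma$ be the least positive difference of two slopes, with $\gamma=1$ if all slopes are equal.

**Lemma 6.1.** *Let $0<\delta<\gamma/6$ and let $m$ be a large power of $p$. Suppose that $y-x\ge2m$ and that none of $x,x+1,\dots,y$ is $(m,\delta)$-resonant. Then*
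$$\Delta(x,y)\le2\delta(y-x)+O(m),$$
*with a constant depending only on $A$ and $\delta$.*

*Proof.* Suppose first that $k=d$ or $\lambda_k<\lambda_{k+1}$. Let $s=\lceil(y-x)/m\rceil$ and $g_i=\Lambda^kA[x+(i-1)m,x+im]$ for $1\le i\le s$. Put $\alpha=m(S_k-\delta)$ and $\eta=3\delta m$.

By (4.1) we have $v(g_i)\ge\alpha$. The absence of resonance gives $v(g_{i+1}g_i)\le2\alpha+\eta$. If $k<d$, then (0.1) and (4.1) give
$$v(\Lambda^2g_i)\ge m(S_{k-1}+S_{k+1}-2\delta)\ge m(2S_k+\gamma-2\delta)>2\alpha+2\eta.$$
If $k=d$, then $\Lambda^2g_i=0$. In both cases the avalanche principle (10.1) yields
$$v(\Lambda^kA[x,x+sm])\le sm(S_k+2\delta).$$
Applying (4.1) to $A[y,x+sm]$, we deduce $v(\Lambda^kA[x,y])\le(y-x)(S_k+2\delta)+O(m)$.

The function $k\mapsto v(\Lambda^kA[x,y])-(y-x)S_k$ vanishes at $0$ and is convex on every interval where $S_k$ is affine. So the bound holds for the remaining $k$ as well. $\square$

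Let $\log^*N$ be the number of iterations of $\log_2$ needed to bring $N$ below $1$. We call a set $E\subset\mathbb N$ *thin* if $E\cap[1,N]$ meets only $O(\log^*N)$ of the dyadic intervals $[2^\nu,2^{\nu+1})$. Then $\sum_{n\in E\cap[1,N]}1/n=O(\log^*N)$, so $E$ has logarithmic density zero.

**Proposition 6.2.** *For $\delta>0$ and $Q\ge2$, the set $E(\delta,Q)=\{n:\Delta(\lfloor n/Q\rfloor,n)>\delta n\}$ is thin.*

*Proof.* We may suppose $\delta<\gamma/2$. Let $M$ be large, let $M'=2^{M^{1/3}}$, and let $m$ be the power of $p$ in $[\sqrt M,p\sqrt M)$. Apply (5.2) with $\delta/3$.

Since $M'+m<p^{\delta m/(6R)}$, for each $\beta\in Z$ at most one integer $X\in(-m,M']$ satisfies $v(X-\beta)\ge\delta m/(6R)$. So the $(m,\delta/3)$-resonant integers of $[0,M']$ lie in at most $R$ intervals $[X,X+m)$.

Let $n\in E(\delta,Q)\cap[M,M']$. By (6.1), the interval $[\lfloor n/Q\rfloor,n]$ meets one of these intervals. As $m=o(M)$, this forces $X\le n\le2QX$. Hence $E(\delta,Q)\cap[M,M']$ meets a number of dyadic intervals that is bounded independently of $M$. Iterating $M\mapsto M'$, one passes $N$ in $O(\log^*N)$ steps. $\square$

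## III. Transfer theorems

We now carry the slopes from generic points to the integers, first for systems and then for sequences.

### 7. Systems

Let $A\in GL_d(\mathcal M)$, and consider
$$Y(n+1)=A(n)Y(n),\qquad Y(n)\in K^d,\quad n\in\mathbb N.\tag{$\mathcal S$}$$

**Theorem 7.1.** *Suppose that all poles of $A$ and $A^{-1}$ are non-Liouville. Let $Y$ be a nonzero solution of $(\mathcal S)$ and let $\varepsilon>0$. Then, for all $n$ outside a thin set:*

1) *$|v(\Lambda^kA_n(0))-n(\lambda_1+\dots+\lambda_k)|\le\varepsilon n$ for all $k$;*

2) *$\min_i|v(Y(n))-\lambda_in|\le\varepsilon n$.*

The hypothesis holds for every $A\in GL_d(\overline{\mathbb Q}(x))$, after a shift of $n$. The proof uses the following lemma.

**Lemma 7.2.** *Let $x<y$ be in $\mathbb N$ and let $\eta\ge0$. Suppose that $\Delta(x,y)\le\eta$ and that, for all $k$ and all $x\le x'\le y'\le y$,*
$$v(\Lambda^kA[x',y'])\ge(y'-x')S_k-\eta,\qquad v(\det A[x',y'])\le(y'-x')S_d+\eta.$$
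*Then, for every nonzero solution $Y$, there are $c_i\in\mathbb R\cup\{+\infty\}$ such that*
$$\big|v(Y(x+t))-\min_i(c_i+t\lambda_i)\big|\le6d\eta\qquad(0\le t\le y-x).$$

*Proof.* Put $T=y-x$, $G=A[x,y]$ and $g=A[x,x+t]$. By (0.1), every $\omega\in\Lambda^kK^d$ satisfies
$$v(A[x',y']\,\omega)\le v(\omega)+(y'-x')(S_d-S_{d-k})+2\eta.\tag{7.2.1}$$
Choose a basis $e_1,\dots,e_d$ of $\mathcal O_K^d$ adapted to the elementary divisors of $G$, ordered by increasing valuation. It does not depend on $t$. We claim that
$$v(ge_i)\ge t\lambda_i-6\eta.\tag{7.2.2}$$
Let $\omega=e_i\wedge\dots\wedge e_d$. Then
$$v(G\omega)=v(\det G)-v(\Lambda^{i-1}G)\ge T(S_d-S_{i-1})-2\eta.$$
Applying (7.2.1) to $A[x+t,y]$ and $g\omega$, we get $v(g\omega)\ge t(S_d-S_{i-1})-4\eta$.

Let $s_i\le\dots\le s_d$ be the valuations of the elementary divisors of $g$ restricted to the lattice spanned by $e_i,\dots,e_d$. Their sum is $v(g\omega)$. Moreover $s_{i+1}+\dots+s_d=v(g\omega')$ for some $\omega'\in\Lambda^{d-i}K^d$ of valuation $0$. By (7.2.1) this is at most $t(S_d-S_i)+2\eta$. So $s_i\ge t\lambda_i-6\eta$, which proves (7.2.2).

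Write $Y(x)=\sum y_ie_i$ and $c_i=v(y_i)$. By (7.2.2),
$$v(Y(x+t))\ge\min_i(c_i+t\lambda_i)-6\eta.$$
Conversely, replacing the $i$-th column of $(ge_1,\dots,ge_d)$ by $Y(x+t)$ multiplies the determinant by $y_i$. Hence, for every $i$,
$$c_i+tS_d+\eta\ge v(Y(x+t))+t(S_d-\lambda_i)-6(d-1)\eta.$$
This is the required upper bound. $\square$

**Proof of (7.1).** *Step 1. Reduction to analytic coefficients.*

Choose a polynomial $b$, whose roots are poles of $A$, such that $bA$ has entries in $\mathcal A$. The solutions for $bA$ are the sequences $b_n(0)Y(n)$. By (3.3) and (4.2), we may replace $A$ by $bA$.

The zeros of $\det A$ are then non-Liouville, so (4.2) gives
$$v(\det A[0,n])=nS_d+o(n).\tag{7.1.1}$$
With (4.1) and (0.1), this shows that $v(\Lambda^kA[0,n]^{\pm1})\ge-O(n)$. In particular $f(n):=v(Y(n))$ is $O(n)$.

*Step 2. Proof of 1).*

The lower bound is (4.1). Let $x=\lfloor n/Q\rfloor$ and $n\notin E(\delta,Q)$. From $A[x,n]=A[0,n]\,A[0,x]^{-1}$ we get
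$$v(\Lambda^kA[0,n])\le nS_k+\delta n+O(n/Q),$$
with a constant independent of $Q$. Take $\delta$ small and $Q$ large, and apply (6.2).

*Step 3. Proof of 2).*

Fix $\delta>0$ such that $\delta_1=24d\delta$ is less than $\gamma/3$. Call $\nu$ *regular* if the hypotheses of (7.2) hold on $[2^\nu,2^{\nu+2}]$ with $\eta=\delta2^{\nu+2}$. By (4.1) and (7.1.1), every large $\nu$ with $2^{\nu+2}\notin E(\delta,4)$ is regular. So only $O(\log^*N)$ of the $\nu\le\log_2N$ fail to be regular.

For regular $\nu$, Lemma 7.2 gives a concave piecewise affine function $\varphi_\nu$, with slopes among the $\lambda_i$, such that $|f-\varphi_\nu|\le\delta_12^\nu$ on $[2^\nu,2^{\nu+2}]$. Let $b_\nu$ be its right derivative at $2^{\nu+1}$.

Suppose that $\nu$ and $\nu+1$ are regular and that $2^{\nu+1}\le n\le2^{\nu+2}$. The concavity of $\varphi_{\nu+1}$ and $\varphi_\nu$ gives
$$b_{\nu+1}(n-2^{\nu+1})-4\delta_12^\nu\le f(n)-f(2^{\nu+1})\le b_\nu(n-2^{\nu+1})+2\delta_12^\nu.\tag{7.1.2}$$
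Taking $n=2^{\nu+2}$, we find $b_{\nu+1}\le b_\nu+3\delta_1$. Since $3\delta_1<\gamma$, this means $b_{\nu+1}\le b_\nu$. Thus $b_\nu$ changes at most $d-1$ times along a run of consecutive regular indices.

Call $\nu$ *stable* if $\nu$ and $\nu+1$ are regular and $b_\nu=b_{\nu+1}$. Only $O(\log^*N)$ of the $\nu\le\log_2N$ fail to be stable.

Fix $\ell\ge1$, and suppose that $\nu-\ell,\dots,\nu$ are stable. Sum (7.1.2) over these indices and use $f(2^{\nu-\ell+1})=O(2^{\nu-\ell})$. For $2^{\nu+1}\le n\le2^{\nu+2}$ we obtain
$$|f(n)-b_\nu n|\le\big(4\delta_1+O(2^{-\ell})\big)\,n.\tag{7.1.3}$$
This is at most $\varepsilon n$ when $\delta$ is small and $\ell$ is large. The remaining $n$ form a thin set. $\square$

For most starting points there are no exceptional scales.

**Corollary 7.3.** *Let $A\in GL_d(\mathcal M)$. For all $a\in\mathbb Z_p$ outside a set of Hausdorff dimension zero, $v(\Lambda^kA_n(a))/n\to S_k$ for all $k$. Moreover, for every nonzero solution of $Y(n+1)=A(a+n)Y(n)$, the sequence $v(Y(n))/n$ converges to a slope of $A$.*

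*Proof.* For each pole $\beta$ of $A^{\pm1}$, the set of $a$ for which $\beta-a$ fails to be non-Liouville has dimension zero. We discard these $a$ and reduce to analytic coefficients as in Step 1.

By (5.2), the $a$ for which one of $a,a+1,\dots,a+m^2$ is $(m,\delta)$-resonant lie in $O(m^2)$ disks of radius $p^{-\delta m/(2R)}$. So the $a$ for which this happens for some $\delta>0$ and infinitely many $m$ form a set of dimension zero.

For any other $a$, apply (6.1) with $m\in[\sqrt n,p\sqrt n)$. It shows that all the sets $E(\delta,Q)$ attached to $A(a+x)$ are finite. Step 2 gives the first assertion. In Step 3 all large $\nu$ are regular, so $b_\nu$ is eventually constant. The second assertion follows from (7.1.3), since $\delta$ and $\ell$ are arbitrary. $\square$

### 8. Sequences

Call a subfield $F\subset\mathcal M$ *admissible* if $\sigma F=F$ and $v(f(n))=o(n)$ for every $f\in F^\times$. Each zero or pole $\beta$ of such an $f$ then satisfies $v(n-\beta)=o(n)$. The field $\overline{\mathbb Q}(x)$ is admissible. If $F$ is admissible, so is $\{f(a+hx):f\in F\}$, for $a\in\mathbb N$ and $h\ge1$.

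The slopes of $(\mathcal E)$ are by definition those of its companion matrix. The following statement contains the theorem of the introduction.

**Theorem 8.1.** *Let $u$ satisfy $(\mathcal E)$ for large $n$, with coefficients in an admissible field and $c_0\neq0$. Let $\lambda_1,\dots,\lambda_d\in\mathbb Q$ be the slopes. There is $h\ge1$ such that, on each residue class modulo $h$, either $u$ is eventually zero, or for every $\varepsilon>0$ the $n$ in the class with*
$$\min_i|v(u(n))-\lambda_in|>\varepsilon n$$
*form a set of logarithmic density zero.*

We use Szemerédi's theorem [Sz]: given $d$ and $\theta>0$, there is $H$ such that any set of at least $\theta H$ among $H$ consecutive integers contains a $d$-term arithmetic progression. The argument adapts the one used for the zeros of $u$ in [Bé] and [Me].

*Proof.* We argue by induction on $d$. Let $A$ be the companion matrix, $Y(n)={}^t(u(n),\dots,u(n+d-1))$ and $e=(1,0,\dots,0)$. After a shift of $n$, we may suppose that $Y$ is a nonzero solution of $(\mathcal S)$ and that (7.1) applies. For $h\ge1$, let $W_h$ be the matrix with rows $eA_{ih}$, $0\le i<d$. Then
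$$W_h(n)Y(n)={}^t\big(u(n),u(n+h),\dots,u(n+(d-1)h)\big).$$

*Case 1: every $W_h$ is invertible.* This includes the case $d=1$. Fix $h$. By admissibility,
$$\min_{0\le i<d}v(u(n+ih))\le v(Y(n))+o(n),\qquad v(Y(n+ih))=v(Y(n))+o(n).$$
So the set $B=\{n:v(u(n))>v(Y(n))+\varepsilon n/2\}$ contains only finitely many $d$-term progressions of difference $h$. This holds for every $h$, so $B$ has density zero by Szemerédi's theorem. Since $v(u(n))\ge v(Y(n))$, the conclusion follows from (7.1), with modulus $1$.

*Case 2: some $W_h$ is singular.* Take the shortest relation $eA_{rh}=\sum_{i<r}c_i'\,eA_{ih}$. Then $1\le r<d$. Also $c_0'\ne0$, because $w\mapsto\sigma^h(w)A_h$ is bijective. For $0\le a<h$, the sequence $u(a+hn)$ satisfies the recurrence of order $r$ with coefficients $c'_i(a+hx)$.

Complete the independent rows $eA_{ih}(a+hx)$, $i<r$, to an invertible matrix $U$. Then $\sigma(U)A_h(a+hx)U^{-1}$ is block triangular, and its first diagonal block is the new companion matrix. By (3.3), the new slopes are among the $h\lambda_i$. We apply the inductive hypothesis to each of the $h$ subsequences and take a common modulus. $\square$

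**Corollary 8.2.** *Let $q$ be algebraic, not a root of unity, with $v(q)=0$. Suppose that $u$ satisfies a nontrivial homogeneous linear recurrence with coefficients in $\overline{\mathbb Q}[q^n]$. Then the conclusion of (8.1) holds for some finite set of rational numbers $\lambda_i$.*

*Proof.* Choose $h$ with $v(q^h-1)>2$. Then $q^{hx}=\exp(x\log q^h)$ lies in $\mathcal A$. For fixed algebraic $\beta$, one has $v(q^{hn}-\beta)=O(\log n)$ for large $n$ [Yu]. So $\overline{\mathbb Q}(q^{hx})$ is admissible. As in Case 2, each sequence $u(a+hn)$ satisfies a recurrence $(\mathcal E)$ over this field, and (8.1) applies. $\square$

### 9. Optimality

Consider the system attached to the recurrence of the Bessel functions:
$$A(x)=\begin{pmatrix}x/p^2&-1\\1&0\end{pmatrix},\qquad \rho=2-\frac1{p-1}.$$
Neither $A$ nor $A^{-1}$ has a pole. So (7.1) applies to $A(a+x)$ for every $a\in\mathbb Z_p$, and by (3.3) the slopes do not depend on $a$.

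**Proposition 9.1.** *The slopes of $A$ are $\pm\rho$. Moreover:*

1) *For some $a\in\mathbb Z_p$, the system $A(a+x)$ has a solution $Y$ with the following properties. The ratio $v(Y(n))/n$ tends to $-\rho$ along one set of upper logarithmic density $1$, and to $\rho$ along another. It stays in $[-\rho/2,\rho/2]$ on a set of positive upper natural density.*

2) *For some $a\in\mathbb Z_p$, the bound $O(\log^*N)$ in (7.1) is attained up to a constant factor.*

*Proof.* For $n\ge0$ let
$$J_n=\frac{p^{2n}}{n!}F(n),\qquad F(n)=\sum_{k\ge0}\frac{(-p^4)^k}{k!^2\binom{n+k}k},\qquad J_{-n}=(-1)^nJ_n.$$
The Bessel relation $J_{n+1}+J_{n-1}=np^{-2}J_n$ says that $W(n)={}^t(J_n,J_{n-1})$ solves $(\mathcal S)$ on $\mathbb Z$. The $k$-th term of $F(n)$ has valuation at least
$$2k-v\tbinom{n+k}k\ \ge\ 2k-\max_{1\le l\le k}v(n+l).\tag{9.1.1}$$

We first show that
$$v(W(n))=\rho|n|+O(\log(|n|+2)).\tag{9.1.2}$$
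A termwise estimate gives $v(J_n)\ge\rho|n|$. For $n\ge2$, let $p^i$ be the least power of $p$ exceeding $\log_pn+2$, and let $n'$ be the multiple of $p^i$ in $[n,n+p^i)$. The number $\binom{n'+k}k$ is a unit for $k<p^i$. For $k\ge p^i$ its valuation is at most $\log_p(n'+k)<2k$. So $F(n')$ is a unit, and $v(J_{n'})=\rho n+O(\log n)$. Since $v(W)$ changes by at most $2$ at each step, (9.1.2) follows.

1) For $X\in\mathbb N$ put
$$w_X=(-1)^XX!\,p^{-2X}W(-X)={}^t\Big(F(X),\,-\frac{p^2F(X+1)}{X+1}\Big).$$
By (9.1.2), the solution for $a=-X$ with initial vector $w_X$ satisfies
$$v(Y(n))=\rho\,(|n-X|-X)+O(\log(n+X+2)).\tag{9.1.3}$$
For $1\le l\le k$ we have $v(X+p^j+l)\le\log_p(2(X+k))$, uniformly in $j$. So (9.1.1) lets us pass to the limit termwise, and $w_{X+p^j}\to w_X$ as $j\to\infty$.

For fixed $n$, the valuation $v(Y(n))$ is a locally constant function of the pair $(a,Y(0))$, where $Y(0)\ne0$. Hence we can choose successively $X_{i+1}=X_i+p^{j_i}$, with $j_i$ so large that two conditions hold:

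- the pairs $(-X_i,w_{X_i})$ converge to a pair $(a,w)$;
- for every $i$, the solution attached to $(a,w)$ satisfies (9.1.3) with $X=X_i$, for all $n\le2^{X_i}$.

The three ranges $[\log^2X_i,X_i]$, $[X_i^2,2^{X_i}]$ and $[2X_i,3X_i]$ give the three assertions. By (7.1), both $-\rho$ and $\rho$ must then be slopes.

2) A direct computation gives $A(k)A(0)A(-k)=-A(0)$. By induction, $A_{2X+1}(-X)=\pm A(0)$.

Let $X_0=3$, $X_{i+1}=X_i+p^{5X_i}$ and $a=-\lim X_i$. Then $v(a+X_i)=5X_i$. Since $p^{4X+2}A_{2X+1}(x)$ has entries in $\mathbb Z[x]$,
$$v\big(A_{2X_i+1}(a)-A_{2X_i+1}(-X_i)\big)\ge X_i-2>0.$$
So $A_n(a)\in GL_2(\mathbb Z_p)$ for $n=2X_i+1$. Both estimates of (7.1) fail at these $n$ when $\varepsilon<\rho$ and $i$ is large. These integers lie in distinct dyadic intervals, and $\gg\log^*N$ of them are below $N$. $\square$

## Appendix

### 10. An ultrametric avalanche principle

The avalanche principle is due to Goldstein and Schlag [GS]; see [OR] for a version in $\mathrm{CAT}(-1)$ spaces. Over $K$ it follows from an identity between $2\times2$ minors.

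**Lemma 10.1.** *Let $g_1,\dots,g_s$, with $s\ge2$, be square matrices over $K$ such that, for all relevant $i$,*
$$v(g_i)\ge\alpha,\qquad v(g_{i+1}g_i)\le2\alpha+\eta,\qquad v(\Lambda^2g_i)>2\alpha+2\eta.$$
*Then $v(g_s\cdots g_1)\le s\alpha+(s-1)\eta$.*

*Proof.* Let $G_i=g_i\cdots g_1$. Since $v(G_2)\le2\alpha+\eta$, it suffices to prove that $v(G_{i+1})\le v(G_i)+\alpha+\eta$. This holds for $i=1$.

Suppose that $v(G_i)\le v(G_{i-1})+\alpha+\eta$, and write $g=g_i$. Choose a row $r$ of $g_{i+1}$ and a standard column vector $f$ with $v(rgf)\le2\alpha+\eta$. Choose a standard row vector $e$ and a column $c$ of $G_{i-1}$ with $v(egc)=v(G_i)$. By the Cauchy–Binet formula,
$$\begin{aligned}v\big((rgc)(egf)-(rgf)(egc)\big)&\ge v(r)+v(\Lambda^2g)+v(c)\\&>3\alpha+2\eta+v(G_{i-1})\\&\ge2\alpha+\eta+v(G_i)\ \ge\ v\big((rgf)(egc)\big).\end{aligned}$$
So the two products on the left have the same valuation, and
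$$v(rgc)+v(egf)\le2\alpha+\eta+v(G_i).$$
Now $rgc$ is an entry of $G_{i+1}$, and $v(egf)\ge\alpha$. This completes the induction. $\square$
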